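\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\claim}[1]{\par\smallskip\noindent\textit{Claim #1:}}

\title{Adjoint chains and families of curves on uniruled threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We prove that a uniruled complex projective threefold of degree $d\ge2$, with arbitrary singularities, is covered by rational curves of degree at most $d^{\,c}$, where $c$ is an absolute constant. This extends the polynomial bounds of Schicho and Lubbes from surfaces to dimension three.
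\end{abstract}

\section{Introduction}

A uniruled variety $Y\subset\PP^r$ is swept out by rational curves, but these curves may be much more complicated than $Y$ itself. Let $v(Y)$ be the smallest degree of a covering family of rational curves. Anyone who wants to find such a family from the equations of $Y$, or to certify by a search that there is none, needs to know how large $v(Y)$ can be in terms of the degree $d$ of $Y$.

For rational surfaces, Lubbes and Schicho \cite{LS} determined all families of minimal degree from the adjoint chain; see also \cite{Lu1}. Their last example is a surface with $d=8$ and $v(Y)=12$. The length of the adjoint chain is measured by the \emph{level}. Schicho \cite{Sc1,Sc2} bounded the level of a rational surface by a polynomial of degree four in $d$, and Lubbes \cite{Lu2} bounded the level and $v(Y)$ for all birationally ruled surfaces. In higher dimension there are criteria for $v(Y)=1$ when the degree is small compared with the codimension \cite{KNS}. Noetherian induction shows that $v(Y)$ is bounded by some function of $d$ and $\dim Y$, but says nothing about this function. We know of no earlier estimate for its growth in dimension three.

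Our main result is Theorem~\ref{thm:main}:
\begin{quote}
\emph{There is a constant $c$ such that $v(Y)\le d^{\,c}$ for every uniruled complex projective threefold $Y$ of degree $d\geq 2$.}
\end{quote}
There is no assumption on the singularities or on the codimension. A consequence is a Noether--Fano inequality in which the target is an arbitrary threefold (Corollary~\ref{cor:nf}). The exponent is at least $3$ (Example~\ref{ex}). Our proof is by contradiction and does not give a value for $c$.

For surfaces the bound comes from the fact that $K^2$ is an integer which increases along the adjoint chain. For threefolds $K^3$ is neither integral nor monotone, so we look only at the end of the chain. Suppose that the level $N$ exceeds every power of $d$. The main step is to find a model on which $-K$ is nef and the hyperplane sections have class $-NK$ up to a very small error. Their base locus must then have very high multiplicity, since it brings the degree down to $d$. Intersecting two hyperplane sections shows that there is no room for such a multiplicity.

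We rely on the minimal model program, on Birkar's theorems about Fano type fibrations \cite{Bi1,Bi2}, and on anticanonical nonvanishing for threefolds \cite{LMPTX}. Three techniques are borrowed. Approximation by multiplier ideals is due to Demailly (see \cite{DEL}). Intersecting two members of a mobile system comes from the method of maximal singularities (see \cite{Co}). Minimal model programs for $-K$ have been studied by Choi, Jang, Lee and others (see \cite{CJL}); we prove the special case that we need, including termination.

\subsection{Overview}
The problems that we treat are listed below.
\begin{center}\small
\begin{tabular}{|l|l|l|}\hline
problem & solution & description\\\hline
Definition~\ref{def:problem} & Theorem~\ref{thm:main} & degree bound problem on threefolds\\\hline
cases C0, C1 & Propositions~\ref{prop:bounded}, \ref{prop:anti}, \ref{prop:C01} & adjoint fibration over a point,\\
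 & & a curve or a ruled surface\\\hline
case C2 & Proposition~\ref{prop:C2} & base surface with $\kappa=0$\\\hline
case C3 & Lemma~\ref{lem:small}.d & base surface with $\kappa>0$\\\hline
\end{tabular}
\end{center}
In \S\ref{sec:level} we replace $v(Y)$ by the level. In \S\ref{sec:surf} we collect what is needed about surfaces. The cases C0--C3 are introduced in \S\ref{sec:seq} and treated in \S\ref{sec:seq}--\S\ref{sec:cy}.

\subsection{Guide for reading}
The parts of a statement are labeled \textbf{a)}, \textbf{b)}, and so on. Longer proofs are divided into numbered claims, each followed by its proof. For the minimal model program we follow \cite{KM}, and for volumes and multiplier ideals \cite{La}. The letter $C$ denotes a positive constant, which may change from line to line.

\section{Families and level}\label{sec:level}

\begin{definition}[degree and multiplicities]
Let $Y\subset\PP^r$ be an irreducible threefold of degree $d\ge2$ and let $X\to Y$ be a resolution. Let $\HH$ be the pullback of the system of hyperplane sections and $H$ its class. We always choose $X$ so that it maps to the models and quotients under discussion, and we identify classes on these with their pullbacks to $X$. The \emph{degree} of a divisor class $\alpha$ is
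\[ \deg\alpha=\alpha H^2 .\]
It is nonnegative if $\alpha$ is pseudoeffective, and positive if $\alpha\not\equiv0$ is nef.

For a birational model $V$, let $\HH_V$ be the strict transform of $\HH$ and $H_V$ its class. Whenever $K_V$, respectively $H_V$, is $\QQ$-Cartier, we write
\[ K_X=K_V+\sum a(E,V)E,\qquad H=H_V-\sum m(E,V)E,\]
and we put $\ell(E,V)=1+a(E,V)$.
\end{definition}

If $V$ is smooth at the generic point of the center of $E$, and $\HH_V$ has multiplicity $\mu$ there, then the usual lower bound for log canonical thresholds gives
\begin{equation}\label{eq:mult} m(E,V)\le\mu\,\ell(E,V).\end{equation}

\begin{definition}[minimal degree and level]
Let $Y$ be uniruled. Its \emph{minimal degree} $v(Y)$ is the smallest degree of a covering family of rational curves. Its \emph{level} is
\[ N=\max\{\,s\ge0 \mid H+sK_X\text{ is pseudoeffective}\,\}. \]
This does not depend on $X$. The number $1/N$ is also called the Fujita invariant.
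\end{definition}

\begin{definition}[degree bound problem]\label{def:problem}
Bound $v(Y)$ by a polynomial in $d$, for all uniruled threefolds $Y$.
\end{definition}

\begin{proposition}[level and minimal degree]\label{prop:vN}
We have $2N\le v(Y)\le6N$.
\end{proposition}
\begin{proof}
This is well known. A general member $R$ of a covering family of rational curves has $K_XR\le-2$ and $(H+NK_X)R\ge0$, so $HR\geq 2N$. For $s>N$ there is a covering family of curves $\Gamma$ with $(H+sK_X)\Gamma<0$, by \cite{BDPP}. By \cite{MM}, a general point lies on a rational curve of degree at most $6H\Gamma/(-K_X\Gamma)<6s$.
\end{proof}

\begin{lemma}[degree estimates]\label{lem:deg}\leavevmode
\begin{itemize}
\item[\textbf{a)}] We have $-2d-2\le\deg K_X\le d^2$.
\item[\textbf{b)}] If $\alpha$ is nef, then $\alpha^2H\le(\deg\alpha)^2$.
\item[\textbf{c)}] If $\alpha$ is nef and Cartier, then $K_X\alpha H\le d\deg\alpha+(\deg\alpha)^2$.
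\item[\textbf{d)}] If $X$ maps onto a smooth curve or surface $T$, then $\deg K_T\le d^2+4d$.
\end{itemize}
\end{lemma}
\begin{proof}
Part a) is the genus bound for a general curve section, and b) is the Hodge index theorem on a general $S\in\HH$.

For c), project $S$ birationally onto a surface of degree $d$ in $\PP^3$, and let $S_1$ be the minimal resolution of that surface. Then $(d-4)H-K_{S_1}$ is effective. The morphism $S\to S_1$ is a sequence of blowups. Write $\alpha|_S=\alpha_1-\sum m_jE_j$, with $\alpha_1$ nef on $S_1$ and integers $m_j\ge0$. Then
\[K_X\alpha H\le K_S\alpha=K_{S_1}\alpha_1+\sum m_j .\]
The first term is at most $d\deg\alpha$, and $\sum m_j\le\sum m_j^2\le\alpha_1^2\le(\deg\alpha)^2$.

For d), let $\mathcal Q$ be $\Omega_{X/T}$ modulo torsion. The sheaf $\mathcal Q(2H)$ is generically generated by global sections, because $\Omega_{\PP^r}(2)$ is globally generated. Hence $\deg c_1(\mathcal Q)\ge-4d$. Moreover $K_X-K_T-c_1(\mathcal Q)$ is effective.
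\end{proof}

\section{Adjoint chains on surfaces}\label{sec:surf}

The results of this section are known in substance. We include the short proofs.

\begin{definition}[adjoint chain]\label{def:chain}
Let $M$ be a nef and big class on a smooth projective surface $S$. Let $s\ge0$ be such that $M+sK_S$ is pseudoeffective. Contracting successively the $(-1)$-curves on which this class is negative, we get a smooth surface $S_s$ on which its pushforward $Q_s$ is nef. We put $\varphi(s)=Q_s^2$.
\end{definition}

Contracting a curve of $M$-degree $\mu<s$ adds $(s-\mu)^2$ to the square. Hence $\varphi$ is continuously differentiable and piecewise quadratic. Its second derivative is $2K_{S_s}^2$, which is nondecreasing in $s$.

\begin{lemma}[level of a rational surface, after \cite{Sc1}]\label{lem:schicho}
Let $S$ be a resolution of a rational surface of degree $e$, with hyperplane class $M$. If $M+sK_S$ is pseudoeffective, then $s\le5e^4$.
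\end{lemma}
\begin{proof}
Let $n$ be the largest such $s$. Let $s_1\le n$ be the value beyond which $K_{S_s}^2\ge0$, with $s_1=n$ if this never happens. On $[0,s_1]$ we have $0\le\varphi(s)\le e+2e^2s-s^2$. Thus $s_1\le2e^2+1$ and $\varphi(s_1)\le e+e^4$.

Suppose $s_1<n$. Then $s_1$ is an integer, so $Q=Q_{s_1}$ is an integral nef and big class on a rational surface with $K^2\ge0$. By Riemann--Roch and the Hodge index theorem, $-KQ\ge1$. From $(Q+(n-s_1)K)Q\ge0$ we get $n-s_1\le\varphi(s_1)$.
\end{proof}

\begin{lemma}[ruled surfaces]\label{lem:ruled}
Let $S\to B$ be a fibration of a smooth projective surface with general fibre $F\cong\PP^1$. Let $M$ be an integral nef class with $e=MF>0$. There are integers $0\le\mu_j\le e/2$, which depend only on the degenerate fibres and the degrees of $M$ on their components, such that
\[ M^2+e\,K_{S/B}M=\sum\mu_j(e-\mu_j). \]
\end{lemma}
\begin{proof}
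A degenerate fibre contains two $(-1)$-curves or a multiple one. So it contains a $(-1)$-curve of $M$-degree at most $e/2$. Contract such curves, of degrees $\mu_j$, until a $\PP^1$-bundle $S_0$ is reached, and let $M_0$ be the pushforward of $M$. Both $K_{S_0/B}$ and $2M_0+eK_{S_0/B}$ have square zero, so $M_0^2+eK_{S_0/B}M_0=0$. Now substitute $M^2=M_0^2-\sum\mu_j^2$ and $K_{S/B}M=K_{S_0/B}M_0+\sum\mu_j$.
\end{proof}

\begin{lemma}[isotropic classes]\label{lem:iso}
Let $M$ be a nef $\QQ$-divisor on a smooth projective surface $S$, with $M^2=0$ and $K_SM\le0$. Then $M$ is numerically equivalent to an effective $\QQ$-divisor.
\end{lemma}
\begin{proof}
We may assume that $M\not\equiv0$ is integral. Riemann--Roch gives the result unless $K_SM=0$ and $\chi(\mathcal O_S)\le0$, so assume this.

If $S$ is not ruled, then $M$ comes from the minimal model. There either $M$ is proportional to $K$, or the surface is abelian or bielliptic, and then every nef divisor is numerically effective.

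If $S$ is ruled over a curve of genus $g\ge1$, put $e=MF$. If $e=0$, then $M$ is proportional to $F$. Otherwise Lemma~\ref{lem:ruled} gives $0=(2g-2)e^2+\sum\mu_j(e-\mu_j)$. So $g=1$ and $M$ comes from a $\PP^1$-bundle, on which it is proportional to $-K$. On a $\PP^1$-bundle over an elliptic curve, $-2K$ is effective.
\end{proof}

\section{Sequences of threefolds}\label{sec:seq}

From here until the end of \S\ref{sec:cy} we assume that there is a sequence of uniruled threefolds $Y_i$, with degrees $d_i\ge2$ and levels $N_i>d_i^{\,i}$. We shall derive a contradiction.

\begin{definition}[moderate and negligible]
Fix a nonprincipal ultrafilter on the set of indices. We suppress $i$, and all assertions are meant for almost all $i$. A \emph{constant} is a number independent of $i$. A sequence of real numbers $x$ is \emph{moderate} if $|x|\le d^{\,c}$ for some constant $c$. It is \emph{negligible} if $|x|\le d^{-c}$ for every constant $c$.
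\end{definition}

For $x>0$, exactly one of the following holds: $x$ is moderate, or $1/x$ is negligible. A moderate multiple of a negligible number is negligible. By assumption, $1/N$ is negligible.

\begin{definition}[bounded objects and size]
A sequence of projective varieties $V$ of dimension $n$ is \emph{bounded} if it is given with very ample divisors $A$ such that $A^n$ is at most a constant. The \emph{size} of a class $\alpha$ on $V$ is $\alpha A^{n-1}$. Subschemes and maps are \emph{bounded} if they are defined by equations of bounded degree. A prime divisor over $V$ is \emph{bounded} if it is a bounded divisor on a bounded resolution.
\end{definition}

\begin{remark}[transfer]\label{rem:transfer}
Bounded objects are the same as objects over the ultrapower $k$ of $\CC$, which is an algebraically closed field isomorphic to $\CC$. By \L o\'s's theorem, smoothness, ampleness, and linear and numerical equivalence pass from $k$ to almost all $i$. So do intersection numbers and the discrepancies on a given resolution. Nefness is not on this list, since a sequence of curves need not be bounded.

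We also use two elementary facts.
\begin{itemize}
\item If $V$ is smooth and $\alpha$ is pseudoeffective of size $\eta$, then $C\eta A\pm\alpha$ are nef, with $C=A^n$. Indeed, for an effective divisor $S$ of size $e$, the cones over $S$ show that $eA-S$ is base point free. Apply this to $S$ and to $eA-S$.
\item If $V$ is a normal surface and $\alpha$ is nef of size $\eta$, then $\eta A-\alpha$ is nef. Indeed, a curve of size $e$ lies in a member of $|eA|$.
\end{itemize}
\end{remark}

\begin{proposition}[adjoint fibration]\label{prop:mmp}
There is a $\QQ$-factorial terminal model $X'$ of $X$, a contraction $f\colon X'\to Z$ with $\dim Z\le2$, and a nef and big $\QQ$-divisor $M$ on $Z$ (zero if $Z$ is a point), with the following properties.
\begin{itemize}
\item[\textbf{a)}] We have $K_{X'}+\frac1NH_{X'}\sim_\QQ f^*M$, and all the numbers $b(E)=a(E,X')-m(E,X')/N$ are nonnegative.
\item[\textbf{b)}] If $\dim Z=2$, then $f$ is a Mori fibre space, $Z$ has at worst Du Val singularities, and a general fibre has $H$-degree $2N$.
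\end{itemize}
\end{proposition}
\begin{proof}
Let $H_1\in\HH$ be general. The pair $(X,\frac1NH_1)$ is terminal, with big and mobile boundary. Its log canonical class is pseudoeffective and not big. By \cite{BCHM} it has a good minimal model, which is terminal. Let $f$ be the map to the ample model. Restricting to a fibre shows that $N$ is rational.

If the ample model is a surface, we continue with a $K$-minimal model program over it, and let $f$ be the resulting Mori fibre space. These further steps are crepant for the pair. The base of a Mori fibre space from a terminal threefold onto a surface is Du Val by \cite{MP}.
\end{proof}

It follows that
\begin{equation}\label{eq:adj} K_X+\tfrac1NH\sim_\QQ M+\sum b(E)E .\end{equation}
Taking degrees, we get an inequality in which every term is nonnegative:
\begin{equation}\label{eq:budget} \deg M+\sum b(E)\deg E\le2d^2 .\end{equation}

\begin{definition}[case distinction]
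We distinguish four cases.
\begin{center}
\begin{tabular}{|l|l|}\hline
C0 & $\dim Z\le1$\\\hline
C1 & $Z$ is a birationally ruled surface\\\hline
C2 & $Z$ is a surface of Kodaira dimension $0$\\\hline
C3 & $Z$ is a surface of positive Kodaira dimension\\\hline
\end{tabular}
\end{center}
\end{definition}

\begin{lemma}[divisors of moderate degree]\label{lem:small}\leavevmode
\begin{itemize}
\item[\textbf{a)}] If $X\to B$ is a fibration over a curve whose general fibre $F$ is rational, then $\deg F$ is not moderate and $B$ has genus at most $1$.
\end{itemize}
Now let $\dim Z=2$, and let $S$ be a smooth projective model of $Z$.
\begin{itemize}
\item[\textbf{b)}] A pseudoeffective class on $S$ of moderate degree has negligible volume.
\item[\textbf{c)}] An integral nef class $\alpha\not\equiv0$ on $S$ with $K_S\alpha\ge0$ does not have moderate degree.
\item[\textbf{d)}] Case C3 does not occur.
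\end{itemize}
\end{lemma}
\begin{proof}
\claim{1} We have a). For a very general fibre, $(H+NK_X)|_F=H|_F+NK_F$ is pseudoeffective. Hence $N\le5(\deg F)^4$ by Lemma~\ref{lem:schicho}. If $B$ had genus at least $2$, then $\deg F$ would be moderate by Lemma~\ref{lem:deg}.d.

\claim{2} We have b). The positive part $P$ of the Zariski decomposition has moderate degree. Lemma~\ref{lem:deg}.b gives $2N\vol(P)\le(\deg P)^2$.

\claim{3} We have c). Put $e=2N$. Apply Lemma~\ref{lem:ruled} to $H$ on the preimage in $X$ of a general very ample curve of class $\alpha$. Its degenerate fibres lie over general points of finitely many curves $\Theta\subset S$. So there are integers $0\le\mu_{\Theta,j}\le e/2$, independent of $\alpha$, such that
\[ e(m_1-\kappa)=\deg\alpha+m_2,\qquad\text{where}\quad \kappa=K_{X/S}\alpha H,\quad m_p=\sum_{\Theta,j}(\alpha\Theta)\mu_{\Theta,j}^{\,p}. \]
This identity is linear in $\alpha$, so it holds for all classes.

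Now let $\alpha$ be as in c), and suppose that its degree is moderate. Then $\kappa\le K_X\alpha H$ has a moderate upper bound, by Lemma~\ref{lem:deg}.c. From $m_2\le em_1/2$ we get $m_1\le2\kappa+2\deg\alpha$, so $m_1$ is moderate. The numbers $\alpha\Theta$ are nonnegative integers, so $m_2\le m_1^2$. Finally $m_1-\kappa$ is an integer, and it is positive because $\deg\alpha>0$. Thus $2N\le\deg\alpha+m_1^2$ is moderate, a contradiction.

\claim{4} We have d). Otherwise the canonical class of the minimal model of $Z$ contradicts c), by Lemma~\ref{lem:deg}.d.
\end{proof}

\section{Bounded models}\label{sec:bounded}

\begin{remark}[references]\label{rem:birkar}
Let $\epsilon>0$ be a constant and let $(V,\Delta)$ be projective $\epsilon$-lc pairs of fixed dimension. Let $g\colon V\to T$ be contractions, possibly birational, such that $-K_V$ is big over $T$ and $K_V+\Delta\sim_\QQ g^*L$. We use the following theorems of Birkar.
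\begin{itemize}
\item[\textbf{a)}] Suppose that $T$ is bounded, with very ample divisor $A$, and that $A-L$ is ample. Then $V$ is bounded in such a way that $g^*A$ has bounded size. If $\Delta$ is $\QQ$-Cartier, then $(V,(1+t)\Delta)$ is klt for a constant $t>0$. This is \cite[Theorems 1.2--1.4]{Bi1}. For the assertion on $g^*A$, add half of a general member of $|g^*A|$ to $\Delta$.
\item[\textbf{b)}] The generalized pair on $T$ given by the canonical bundle formula is $\delta$-lc for a constant $\delta>0$ \cite[Theorem 1.1]{Bi2}.
\end{itemize}
If $\dim T\le2$ and $L$ is nef of negligible size, then $A-L$ is ample by Remark~\ref{rem:transfer}.
\end{remark}

\begin{proposition}[boundedness]\label{prop:bounded}
In cases C0 and C1, the variety $X'$ is bounded, $f^*M$ has negligible size, and there is a constant $0<\theta<1$ such that
\begin{equation}\label{eq:theta} 1+b(E)\ge\theta\,\ell(E,X')\end{equation}
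for every prime divisor $E$ over $X'$.
\end{proposition}
\begin{proof}
It suffices to show that $Z$ is bounded and that $M$ has negligible size. Indeed, Remark~\ref{rem:birkar}.a then applies to $X'$, with $1/N$ times a general member of $\HH_{X'}$ as boundary, and gives \eqref{eq:theta} with $\theta=t/(1+t)$. There is nothing to show if $Z$ is a point.

\claim{1} The assertion holds if $Z$ is a curve. The general fibre $F$ is of Fano type, hence rational. Write $M\equiv xF$. By \eqref{eq:budget}, $x\deg F$ is moderate. By Lemma~\ref{lem:small}.a, the number $x$ is negligible and $Z$ has genus at most $1$.

\smallskip
Now assume C1. Let $\tau>0$ be minimal such that $K_Z+\tau M$ is pseudoeffective.

\claim{2} The number $1/\tau$ is negligible. Suppose that $\tau$ is moderate, and put $\sigma=1/\tau$. Consider the adjoint chain of $M$ on the minimal resolution $S$ of $Z$, for $0\le s\le\sigma$. The degree of $Q_s/\sigma$ has a moderate bound independent of $s$, by \eqref{eq:budget} and Lemma~\ref{lem:deg}.d. So $\max\varphi/\sigma^2$ is negligible, by Lemma~\ref{lem:small}.b.

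If $\varphi''\le-2$ on $[0,\sigma/3]$, or $\varphi''\ge2$ on $[2\sigma/3,\sigma]$, then $\max\varphi\ge\sigma^2/36$. Therefore $S_s$ is a single surface with $K^2=0$ for all $s\in[\sigma/3,2\sigma/3]$. This surface is ruled, so $-K$ is pseudoeffective on it. Moreover $-K=3(Q_{\sigma/3}-Q_{2\sigma/3})/\sigma$ has moderate degree.

By Lemma~\ref{lem:small}.c, the class $-K$ is not nef. Choose a curve $\Gamma$ with $K\Gamma\ge1$. Then $0<-\Gamma^2\le K\Gamma+2$, and the negative part of $-K$ contains $x\Gamma$, where $x=K\Gamma/(-\Gamma^2)$. Thus
\[\vol(-K)\ge(K+x\Gamma)^2=(K\Gamma)^2/(-\Gamma^2)\ge1/3 .\]
This contradicts Lemma~\ref{lem:small}.b.

\smallskip
Apply Remark~\ref{rem:birkar}.b to $f$. Adding $M$ to the moduli part makes it nef and big. So there is a big boundary $\Theta$ and a constant $\delta>0$ such that $(Z,\Theta)$ is $\delta$-lc and $K_Z+\Theta\sim_\QQ2M$. For $\lambda=\tau/(\tau+2)$ we have
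\[K_Z+\lambda\Theta\sim_\QQ\tfrac{2}{\tau+2}(K_Z+\tau M).\]
Let $g\colon Z\to Z_1$ be a good minimal model of $(Z,\lambda\Theta)$, and let $Z_1\to B$ be the map to its ample model. Then $\dim B\le1$, and $-K_{Z_1}$ is big over $B$. Denote pushforwards by $M_1$ and $\Theta_1$. We have $K_{Z_1}+\tau M_1\equiv xF$, where $F$ is a fibre, and $x=0$ if $B$ is a point.

\claim{3} The surface $Z_1$ is bounded, $M_1$ has negligible size, and $(Z_1,\Theta_1)$ is $\delta/2$-lc. If $B$ is a curve, then $X\to B$ has rational fibres and $x\deg F\le\deg(K_Z+\tau M)$. By Lemma~\ref{lem:small}.a, the number $x/\tau$ is negligible and $B$ has genus at most $1$. So in either case Remark~\ref{rem:birkar}.a applies to $(Z_1,\lambda\Theta_1)\to B$. It shows that $Z_1$ is bounded and that $M_1\equiv(xF-K_{Z_1})/\tau$ has negligible size. It also shows that $(Z_1,(1+t)\lambda\Theta_1)$ is klt. Since $1-\lambda$ is negligible, the last assertion follows by convexity.

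\claim{4} The assertion holds in case C1. The crepant pullback of $(Z_1,\Theta_1)$ to $Z$ has boundary $\Theta+2(g^*M_1-M)$, which is effective because $M$ is nef. Apply Remark~\ref{rem:birkar}.a to $g$. It follows that $Z$ is bounded and that $M\le g^*M_1$ has negligible size.
\end{proof}

\section{Anticanonical models}\label{sec:anti}

In this section and the next we assume C0 or C1. The index of a terminal threefold point is the order of its local fundamental group, so it is bounded in a bounded family. Thus $X'$ defines a terminal threefold over $k$. The system $\HH_{X'}$ is not bounded, so we first approximate it by bounded ones.

\begin{lemma}[approximation]\label{lem:approx}\leavevmode
\begin{itemize}
\item[\textbf{a)}] For each constant $\delta>0$ there is a bounded resolution $U_\delta\to X'$ such that $b(E)\ge1-\delta$ for every $E$, bounded or not, that is exceptional over $U_\delta$.
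\item[\textbf{b)}] There is a bounded Cartier divisor $B$ on $X'$ and a constant $C$ with the following property. For each constant multiple $n$ of the index of $X'$, there is a bounded linear system $\MM_n\subset|B-nK_{X'}|$ without fixed components, such that for all $E$
\[ \bigl|a(E,X',\tfrac1n\MM_n)-b(E)\bigr|\le C\,\ell(E,X')/n .\]
\end{itemize}
\end{lemma}
\begin{proof}
Let $\pi\colon U\to X'$ be a bounded resolution that carries a $\pi$-ample exceptional divisor, and let $A$ be bounded and very ample on $U$. Let $J_n$ be the multiplier ideal of $\frac nN\pi^*\HH_{X'}$. By its definition and by subadditivity \cite{DEL},
\[ \tfrac nN\,m(E,X')-\ell(E,U)\le\ord_EJ_n\le\tfrac nN\,m(E,X').\]
Put $b_n(E)=a(E,X')-\frac1n\ord_EJ_n$. Since $\ell(E,U)\le\ell(E,X')$, we get
\begin{equation}\label{eq:bn} 0\le b(E)\le b_n(E)\le b(E)+\ell(E,X')/n .\end{equation}

Choose $B$ and an effective $\pi$-exceptional divisor $\Phi$, both bounded, such that $\pi^*B-\Phi-K_U-4A$ is ample. We have $\frac nNH_{X'}\equiv-nK_{X'}+nf^*M$, and $A-n\pi^*f^*M$ is ample because $f^*M$ has negligible size. By Nadel vanishing and Castelnuovo--Mumford regularity, the sheaf
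\[J_n\otimes\mathcal O_U\bigl(\pi^*(B-nK_{X'})-\Phi\bigr)\]
is globally generated. In particular $J_n$ is bounded. The sections of this sheaf define $\MM_n$, whose pullback to $U$ has base ideal $J_n(-\Phi)$. Since $\ord_E\Phi\le C\ell(E,U)$, part b) follows from \eqref{eq:bn}.

For a), let $U_\delta$ be a bounded log resolution of $J_n$. On it the divisor $\sum b_n(F)F$ is effective. If $E$ is exceptional over $U_\delta$, then
\[b_n(E)=a(E,U_\delta)+\ord_E\sum b_n(F)F\ge1 .\]
By \eqref{eq:theta} and \eqref{eq:bn} we get $b(E)\ge1-(1+b(E))/(\theta n)$. This gives a) for a sufficiently large constant $n$.
\end{proof}

\begin{proposition}[anticanonical model]\label{prop:anti}
There is a bounded terminal model $W$ of $X$ with the following properties.
\begin{itemize}
\item[\textbf{a)}] The class $-K_W$ is nef for almost all $i$.
\item[\textbf{b)}] The sum $\sum\ell(E,W)\deg E$, taken over the divisors on $X$ that are exceptional over $W$, is moderate.
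\end{itemize}
\end{proposition}
\begin{proof}
Let $\EE$ be the set of divisors $E$, exceptional over $X'$, for which $b(E)$ is negligible. They lie on $U_{1/2}$, so they are bounded and finite in number. In Claims 1--4 all models are defined over $k$.

\claim{1} There is a $\QQ$-factorial projective model $W_0\to X'$ whose exceptional divisors are exactly those in $\EE$. By Lemma~\ref{lem:approx}.b and \eqref{eq:theta}, the pair $(X',\frac{1+\theta}{n}\MM_n)$ has log discrepancy at least
\begin{equation}\label{eq:klt}(1+\theta)(\theta-C/n)\ell(E,X')-\theta\,\ell(E,X')\end{equation}
at each exceptional $E$. So it is klt for large $n$. Its discrepancy at $E\in\EE$ tends to $-\theta a(E,X')<0$ as $n\to\infty$. Now apply \cite[Corollary 1.4.3]{BCHM}.

\smallskip
Call a $\QQ$-factorial projective model $W$ \emph{admissible} if it is isomorphic to $W_0$ in codimension one and $\ell(E,W)\le\ell(E,X')$ for all $E$. Since $X'$ is terminal, $W_0$ is admissible. For an admissible $W$, let $p\colon V\to W$ and $q\colon V\to X'$ be a common bounded resolution.

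\claim{2} If $W$ is admissible and $E$ is bounded and exceptional over $W$, then $b(E)\le a(E,W)+\eta'$ with $\eta'$ negligible. In particular $W$ is terminal. We may assume that $E$ lies on $V$. By \eqref{eq:adj},
\begin{equation}\label{eq:rho}K_V+\tfrac1NH_V\equiv\rho+\sum_{p\text{-exc.}}b(F)F,\qquad\rho=q^*f^*M+\sum_{F\in\EE}b(F)F .\end{equation}
The class $\rho$ is pseudoeffective of negligible size. So $\eta A-\rho$ is nef for a very ample $A$ on $V$ and a negligible $\eta$. Write $p^*p_*A=A+\Phi$. Then, numerically over $W$,
\[ \tfrac1NH_V+(\eta A-\rho)\equiv\sum_{p\text{-exc.}}\bigl(b(F)-a(F,W)\bigr)F-\eta\Phi .\]
A general member of $\HH_V$ has no $p$-exceptional component. By the negativity lemma, the right hand side has no positive coefficient. This proves the inequality. If $a(E,W)\le0$, then $b(E)$ is negligible and $E\in\EE$, which is absurd.

\claim{3} If $W$ is admissible and $-K_W$ is not nef over $k$, then there is a $K$-flip $W^+\dashrightarrow W$ with $W^+$ admissible. Let $\MM_n^W$ be the strict transform of $\MM_n$. Then
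\[K_W+\tfrac1n\MM_n^W\sim_\QQ\Gamma_n:=\tfrac1np_*q^*B+\sum_{E\in\EE}a(E,X',\tfrac1n\MM_n)E .\]
The divisor $\Gamma_n$ has fixed support, and its coefficients are $O(1/n)$ by Lemma~\ref{lem:approx}.b. So $-K_W$ is a limit of mobile classes.

The discrepancies of $(W,\frac1n\MM_n^W)$ and $(X',\frac1n\MM_n)$ at a divisor $E$ differ by $\ord_E(p^*\Gamma_n-\frac1nq^*B)$. This has absolute value at most $C\ell(E,X')/n$, where $C$ depends on $W$ only. As $\ell(E,W)\le\ell(E,X')$, the estimate \eqref{eq:klt} holds for $(W,\frac{1+\theta}n\MM_n^W)$ as well. This pair is therefore klt for large $n$, and its log canonical class tends to $-\theta K_W$.

Choose a $K_W$-positive extremal ray. For large $n$ it is negative for our pair, so it can be contracted. The contraction is small, because $-K_W$ is a limit of mobile classes. Let $W^+$ be the log flip. Then $W^+\dashrightarrow W$ is a $K$-flip, so $\ell(E,W^+)\le\ell(E,W)$ for all $E$.

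\claim{4} There is an admissible $W$ with $-K_W$ nef over $k$. By Claim 2, for any admissible $W$ and any constant $\delta>0$, the exceptional divisors with $a(E,W)\le1-2\delta$ are exceptional divisors of $U_\delta\to X'$. Their number is thus bounded independently of $W$.

By results of Kawamata and Shokurov (see the introduction of \cite{Pr}), over a terminal point of index $j$ there are divisors with discrepancies $1/j,\dots,(j-1)/j$. Taking $\delta=1/4$, we obtain a bound $j_0$ for the indices of all admissible models. Every discrepancy less than $1$ is then at most $1-1/j_0$. Taking $\delta=1/(2j_0)$, we obtain a bound for the \emph{difficulty} of $W$, that is, for the number of exceptional divisors of discrepancy less than $1$. The difficulty drops under a flip of terminal threefolds \cite[\S6.3]{KM}. So Claim 3 can be applied only finitely often.

\claim{5} This $W$ satisfies a). Put $D=-K_W$. If $D^3>0$, then $D$ is semiample over $k$, and hence for almost all $i$.

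Assume $D^3=0$. By \cite{LMPTX}, a nef anticanonical class on a projective klt threefold is numerically effective. So $D\equiv B'$ for an effective $\QQ$-divisor $B'$ over $k$. Let $S$ be a component of $B'$. From $D^2B'=0$ we get $D^2S=0$. From $DSB'=0$ we then get $DS^2\le0$. Let $\tilde S$ be a resolution of $S$. By adjunction,
\[K_{\tilde S}D\le(K_W+S)SD\le0 .\]
By Lemma~\ref{lem:iso}, the class $D|_{\tilde S}$ is numerically equivalent to an effective $\QQ$-divisor $B''$ over $k$.

Now a sequence of curves with negative $D$-degree would lie in one of the surfaces $S$, and would be the image of a component of the corresponding $B''$. It would thus be bounded. This is impossible, since $D$ is nef over $k$.

\claim{6} This $W$ satisfies b). A divisor $E$ that is exceptional over $W$ is exceptional over $X'$ and does not belong to $\EE$. Either $b(E)\ge1/2$, or $E$ is one of the finitely many exceptional divisors on $U_{1/2}$ for which $b(E)$ is not negligible. So $1/b(E)$ has a moderate bound independent of $E$. Since $\ell(E,W)\le(1+b(E))/\theta$, the claim follows from \eqref{eq:budget}.
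\end{proof}

\section{Multiplicities on anticanonical models}\label{sec:mult}

\begin{proposition}[cases C0 and C1]\label{prop:C01}
Cases C0 and C1 do not occur.
\end{proposition}
\begin{proof}
Let $W$ be as in Proposition~\ref{prop:anti}. Put $D=-K_W$ and let the constant $I$ be its Cartier index. We have $D\not\equiv0$, since $W$ is terminal and uniruled. The number
\[\deg D=\sum a(E,W)\deg E-\deg K_X\]
is moderate. By Lemma~\ref{lem:deg}, the numbers $D^2H$ and $K_XDH$ have moderate upper bounds.

Let $V\to W$ be a bounded resolution which is an isomorphism over the smooth locus, and let $A$ be bounded and very ample on $V$. The exceptional divisors $G_j$ lie over points, so $D$ is numerically trivial on them. Pushing \eqref{eq:rho} forward to $V$, we get
\begin{equation}\label{eq:HV} H_V\equiv N(D+\rho)-G .\end{equation}
Here $G$ is a real combination of the $G_j$, the class $\rho$ is pseudoeffective, and $\eta A\pm\rho$ are nef for a negligible $\eta$. The class $H_V^2$ is represented by the intersection of two general members of $\HH_V$, which is an effective $1$-cycle. We distinguish cases by the numerical dimension of $D$.

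\claim{1} We have $D^3=0$. Otherwise $D^2H=D^2H_V\ge ND^3\ge N/I^3$, which is not moderate.

\claim{2} We have $D^2\equiv0$. Suppose not. Since $D$ is nef and $H$ is big, $D^2H>0$, and so $D^2H\ge1/I^2$. By \eqref{eq:HV},
\[ DHH_V\ge N/I^2,\qquad DH_V^2=N^2(2D^2\rho+D\rho^2)\le C\eta N^2 .\]
Let $\Gamma\subset V$ be a curve with $D\Gamma>0$, along which $\HH_V$ has multiplicity $\mu$. Then $\mu^2/I\le DH_V^2$, so $\mu\le C\sqrt\eta\,N$.

If $E$ is exceptional over $V$ and $DHE>0$, then the center of $E$ is such a curve. By \eqref{eq:mult} and $\ell(E,V)\le2a(E,V)$, we get
\[ \frac N{I^2}\le\deg D+\sum m(E,V)\,DHE\le\deg D+C\sqrt\eta\,N\cdot DH(K_X-K_V).\]
But $DH(K_X-K_V)=K_XDH+D^2H$ is moderate. After dividing by $N$, the right hand side becomes negligible, a contradiction.

\claim{3} The coefficients of $G$, and the multiplicities of $\HH_V$ at all points, have absolute value at most $C\sqrt\eta\,N$. Let $\|G\|$ be the largest absolute value of a coefficient. A general surface in $|A|$ meets the $G_j$ in curves that are contracted in $W$. Hence $AG^2\le-\|G\|^2/C$. By \eqref{eq:HV} and Claim 2,
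\[ 0\le AH_V^2\le C\eta N^2+C\eta N\|G\|-\|G\|^2/C .\]
It follows that $\|G\|\le C\sqrt\eta\,N$ and $AH_V^2\le C\eta N^2$. If $\HH_V$ has multiplicity $\mu$ at a point, then $\mu^2\le AH_V^2$.

\claim{4} We reach a contradiction. Since $D\not\equiv0$ is nef, $\deg D\ge1/I$. Taking degrees in \eqref{eq:HV} gives
\[ N/I\le\deg G+d+\sum m(E,V)\deg E .\]
By Proposition~\ref{prop:anti}.b, the pullbacks of the $G_j$ have moderate degree, as the $a(G_j,W)$ are positive constants. The sum of $\ell(E,V)\deg E$ over the divisors exceptional over $V$ is moderate as well, because $\ell(E,V)\le\ell(E,W)$. By Claim 3 and \eqref{eq:mult}, the right hand side is a negligible multiple of $N$.
\end{proof}

\section{Conic bundles over surfaces of Kodaira dimension zero}\label{sec:cy}

In case C2 the base may be a K3 surface or an abelian surface. These do not form a bounded family, so we construct a suitable model directly.

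\begin{lemma}[the base]\label{lem:base}
Assume C2. There is a birational morphism $g\colon Z\to\bar Z$ to a Du Val surface with $K_{\bar Z}\equiv0$, such that the following hold.
\begin{itemize}
\item[\textbf{a)}] The nef and big class $\bar M=g_*M$ has moderate degree.
\item[\textbf{b)}] The exceptional locus of $g$ lies in an effective Cartier divisor $T$ of moderate degree.
\item[\textbf{c)}] The minimum of the degrees of the curves on $\bar Z$ is not moderate.
\end{itemize}
\end{lemma}
\begin{proof}
Let $Z\to Z_0$ be a minimal model for $K_Z+M$. It is Du Val, and the nef class $K_{Z_0}+M_0$ has moderate degree, where $M_0$ is the pushforward of $M$. The class $K=K_{Z_0}$ is numerically equivalent to an effective divisor that is exceptional over a $K$-minimal model. If $K\not\equiv0$, then $K^2\le-1$, and $(K+M_0)K\ge0$ gives
\[(K+M_0)^2\ge KM_0\ge-K^2\ge1 .\]
This contradicts Lemma~\ref{lem:small}.b. So $K_{Z_0}\equiv0$, and a) and b) hold for $Z_0$, with $T=K_Z-K_{Z_0}$.

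The minimal resolution of a Du Val surface with $K\equiv0$ has Picard number at most $20$. So its singularities belong to a finite list, and the orders of the local fundamental groups divide a constant $I$.

Suppose that $Z_0$ contains a curve $\Theta$ of moderate degree. Applying Lemma~\ref{lem:small}.c to $I\Theta$ shows that $\Theta^2<0$. Contract $\Theta$; this is crepant. The pushforward of $M_0$ pulls back to $M_0+x\Theta$ with $x\ge0$. If $x\ge1$, then $M_0+\Theta$ is nef with square at least $-\Theta^2\ge1/I^2$, contrary to Lemma~\ref{lem:small}.b. Thus $x<1$, and a) is preserved. So is b), if we add the pullback of $I\Theta$ to $T$. After at most $19$ such steps, c) holds.
\end{proof}

\begin{proposition}[case C2]\label{prop:C2}
Case C2 does not occur.
\end{proposition}
\begin{proof}
We keep the notation of Lemma~\ref{lem:base} and its proof. The self-intersection $\beta=\bar M^2$ on $\bar Z$ is positive, and it is negligible by Lemma~\ref{lem:small}.b. Outside a finite subset of $\bar Z$, the map $X'\to\bar Z$ is a conic bundle between smooth varieties. Let $\Delta\subset\bar Z$ be its discriminant curve. Let $H_1,H_2$ be general members of $\HH_{X'}$, and let $\Xi$ be the pushforward of the cycle $H_1H_2/N^2$ to $\bar Z$.

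\claim{1} We have $\Delta=0$, and the coefficients of $\Xi$ are at most a negligible number $\epsilon$. Over a general very ample curve $\alpha\subset\bar Z$ we have $H_{X'}\equiv N(-K_{X'}+\bar M)$ and $K_{X'}^2\alpha=-\Delta\alpha$. It follows that
\[\Xi+\Delta\equiv4\bar M .\]
Both $\Xi$ and $\Delta$ are effective. Take degrees and use Lemma~\ref{lem:base}.a and c.

\claim{2} The $\PP^1$-bundle given by $X'$ outside a finite set extends to a projective model $W\to\bar Z$. Near each point $z$ this model is a quotient of $\PP^1\times U\to U$ by the local fundamental group at $z$, where $U$ is the smooth local cover. Indeed, the bundle corresponds to an Azumaya algebra. The reflexive hull of its pullback to the smooth surface $U$ is again an Azumaya algebra, and the group acts on it. The quotients of the associated $\PP^1$-bundles glue, and $-K_W$ is relatively ample.

\smallskip
The local covers of $W$ are \'etale in codimension one. So $W$ is klt, and $I$ times any Weil divisor is Cartier. Put $D=-K_W$. The classes on $W$ are spanned by $D$ and by pullbacks $\alpha$ from $\bar Z$, and we have
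\[H_W\equiv N(D+\bar M),\qquad D^2\alpha=0,\qquad D\bar M^2=2\beta .\]

\claim{3} The class $P=D+2\bar M$ is nef. By Claim 1, the system $\HH_W$ has multiplicity at most $\sqrt\epsilon\,N$ along each curve that is not a fibre. Put $\Lambda=12I+2$. The non-lc locus of $(W,\frac\Lambda NH_1)$ is then contained in finitely many fibres, and $P$ is positive on these.

Suppose that $P$ is negative on an extremal ray. Then so is $D$, and every nonzero class $R$ in this ray satisfies
\[ (K_W+\tfrac\Lambda NH_W)R=((\Lambda-1)D+\Lambda\bar M)R<6I\cdot DR<0 .\]
By the cone theorem for arbitrary pairs \cite[Theorem 1.1]{Fu}, a negative extremal ray that does not come from the non-lc locus contains a curve $R$ for which the left hand side is at least $-6$. But $DR\le-1/I$ for this curve, a contradiction.

\claim{4} We have $D^2\equiv0$. We compute
\[P^3=D^3+24\beta,\qquad P^2\bar M=8\beta,\qquad P\bar M^2=2\beta .\]
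The Hodge index inequality $(P^2\bar M)^2\ge P^3\cdot P\bar M^2$ gives $0\le P^3\le32\beta$. So $D^3$ is negligible. Since $I^3D^3$ is an integer, $D^3=0$.

\claim{5} The pullback of $\Xi$ to $U$ has negligible multiplicity at the point over $z$, uniformly in $z$. Let $\Xi_z=\sum c_j\Theta_j$ consist of the components of $\Xi$ through $z$. Let $\hat Z$ be the minimal resolution of $\bar Z$, blown up at $z$ if $z$ is a smooth point. Write the pullback of $\Xi_z$ as $\hat\Xi+G$, where $\hat\Xi=\sum c_j\hat\Theta_j$ is the strict transform. Let $w$ be the largest coefficient of $G$ over $z$.

The exceptional configurations belong to a finite list. Hence $\sum c_j\le Cw$ and $-G^2\ge w^2/C$. Also $K_{\hat Z}\hat\Theta_j\ge0$ and $K_{\hat Z}\hat\Xi\le w$. By adjunction,
\[\hat\Xi^2\ge\sum c_j^2\hat\Theta_j^2\ge-\epsilon\sum c_j(2+K_{\hat Z}\hat\Theta_j)\ge-C\epsilon w .\]
Therefore
\[ w^2/C-C\epsilon w\le\hat\Xi^2-G^2=\Xi_z^2\le\vol(\Xi_z)\le16\beta ,\]
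and $w$ is negligible. A general hyperplane section through $z$ has local intersection number at most $2w$ with $\Xi$. So the multiplicity on $U$ is at most $2Iw$.

\claim{6} There is a negligible $\eta$ such that $m(E,W)\le\eta N\ell(E,W)$ for all $E$. Let $\mu$ be the multiplicity of the pullback of $\HH_W$ at a point of $\PP^1\times U$ over $z$. The intersection of the pullbacks of $H_1$ and $H_2$ is a cycle with multiplicity at least $\mu^2$ there. Since $P$ is nef, the central fibre has coefficient at most $C\cdot PH_W^2=10C\beta N^2$ in this cycle. The multiplicity of the rest of the cycle is at most that of its pushforward to $U$, which is $N^2$ times the pullback of $\Xi$. By Claim 5, $\mu/N$ has a negligible bound independent of the point. Now apply \eqref{eq:mult} on the cover. Passing to the cover multiplies $m$ and $\ell$ by the same ramification index.

\claim{7} The sum of $\ell(E,W)\deg E$ over all $E$ with $m(E,W)>0$ is moderate. Let $T'=g^*\bar M-M$, which is effective and supported on $T$. Comparing \eqref{eq:adj} with $K_W+\frac1NH_W\sim_\QQ\bar M$, we find
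\[a(E,W)-m(E,W)/N=b(E)-\ord_ET' .\]
If $\ord_ET\ge1$, then Claim 6 gives
\[\ell(E,W)/2\le1+b(E)\le\ord_ET+b(E).\]
If $\ord_ET=0$ and $m(E,W)>0$, then $a(E,W)>0$ and hence $a(E,W)\ge1/I$. In this case Claim 6 gives $\ell(E,W)\le2(I+1)b(E)$. The claim follows from \eqref{eq:budget} and Lemma~\ref{lem:base}.b.

\claim{8} We reach a contradiction. Let $S\in\HH$ be general. The class $D|_S$ has square $D^2H_W=0$. Its product with the nef class $\bar M|_S$ is $D\bar MH_W=2N\beta>0$. So it is a nonzero class in the closure of the positive cone of $S$. By the Hodge index theorem $\deg D>0$, and thus $\deg D\ge1/I$. We obtain
\[N/I\le\deg H_W=d+\sum m(E,W)\deg E .\]
By Claims 6 and 7, the right hand side is a negligible multiple of $N$.
\end{proof}

\section{Minimal degree families on uniruled threefolds}

\begin{theorem}[degree bound]\label{thm:main}
There is a constant $c$ such that the following hold for every uniruled complex projective threefold $Y\subset\PP^r$ of degree $d\ge2$.
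\begin{itemize}
\item[\textbf{a)}] The level of $Y$ is at most $d^{\,c}$.
\item[\textbf{b)}] The threefold $Y$ is covered by rational curves of degree at most $d^{\,c}$.
\end{itemize}
\end{theorem}
\begin{proof}
If a) fails for every $c$, then there is a sequence as in \S\ref{sec:seq}. One of the cases C0--C3 holds for almost all $i$. Each of them is excluded, by Proposition~\ref{prop:C01}, Proposition~\ref{prop:C2} and Lemma~\ref{lem:small}.d. Part b) follows from Proposition~\ref{prop:vN} after increasing $c$ by $3$.
\end{proof}

\begin{corollary}[Noether--Fano inequality for an arbitrary target]\label{cor:nf}
Let $V$ be a terminal Fano threefold. Let $V\dashrightarrow Y$ be a birational map onto a threefold of degree $d\ge2$, given by a mobile system $\HH_V$ of class $\QQ$-linearly equivalent to $-nK_V$. If $n>d^{\,c}$, then the pair $(V,\frac1n\HH_V)$ is not canonical.
\end{corollary}
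\begin{proof}
If the pair is canonical, then $H+nK_X$ is pseudoeffective, so $n\le N$.
\end{proof}

\begin{remark}[what remains open]
We do not know the optimal exponent, and we do not prove a polynomial bound in dimension four or more. Dimension three is used essentially in Claims 4 and 5 of Proposition~\ref{prop:anti}, and in the fact that the base $Z$ has dimension at most two.
\end{remark}

\section{An example of a minimal degree family}

\begin{example}[the exponent is at least three]\label{ex}
Let $F$ be a general polynomial of degree four in three variables, and let $n\ge2$. Let $Y\subset\PP^4$ be the closure of the hypersurface
\[F(x_2/x_1^{\,n},\;x_3/x_2^{\,n},\;x_4/x_3^{\,n})=0\]
in $(\CC^*)^4$. Multiplying the equation by $(x_1x_2x_3)^{4n}$ shows that $d\le12n$.

The three arguments of $F$, together with $x_1$, are coordinates on the torus. So $Y$ is birational to the product of a quartic K3 surface and $\PP^1$. A K3 surface is not uniruled, so the only covering family of rational curves consists of the fibres
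\[t\mapsto(1:t:c_1t^{\,n}:c_2t^{\,n^2}:c_3t^{\,n^3}).\]
Hence $v(Y)=n^3\ge(d/12)^3$. In particular, no bound of order less than $d^3$ holds in Theorem~\ref{thm:main}.b.
\end{example}

\end{document}
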